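\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fu}{{\mathfrak u}}

\begin{document}
\title[On the cohomology of connected Hopf algebras]
{On the cohomology of finite dimensional connected Hopf algebras
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Ostrik conjectured that every finite dimensional Hopf algebra
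has finitely generated cohomology. We prove this in characteristic $p$ for
every connected Hopf algebra $H$ such that $\gr(H)$, taken with respect to the
coradical filtration, is generated in degrees at most $p/3$. We also prove it
for the smash product of such an $H$ with an arbitrary finite group. The
hypothesis involves only the coalgebra structure of $H$. It does not bound the
dimension, and $H$ need not be commutative, cocommutative, local or graded.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{eo} it is conjectured that every finite dimensional Hopf algebra $A$
over a field $k$ has \emph{finitely generated cohomology}. This means that
$H^*(A,k)$ is a finitely generated algebra, and that $H^*(A,V)$ is a finitely
generated module over it for every finite dimensional $A$-module $V$. The
conjecture holds for group algebras \cite{ev,go,ve}, for restricted enveloping
algebras \cite{fp}, and for all cocommutative Hopf algebras \cite{fs}. In
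characteristic zero it is also known for large classes of pointed Hopf algebras
\cite{aapw,gk}.

In characteristic $p>0$ the simplest pointed Hopf algebras are the connected
ones, i.e., those with coradical $k$. The conjecture is open even for them. It
was studied in dimension at most $p^3$ in \cite{esw,nww1}. In arbitrary
dimension there are results for Drinfeld doubles of finite group schemes
\cite{ne}, and for certain skew group algebras, abelian extensions and
bosonizations \cite{aj,an,nw,nww2}. The closest to our work is the method of
\cite{ne,np}, which goes back to \cite{fp}. It applies when $A$ is the quotient
of a Hopf algebra of finite global dimension by a smooth \emph{central}
subalgebra.

Let $H$ be a finite dimensional connected Hopf algebra, and let $m(H)$ be the
least $m$ such that $\gr(H)$ is generated in degrees $\le m$. Thus $m(H)\le 1$
exactly when $H$ is a restricted enveloping algebra. We prove that if
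$3m(H)\le p$, then $H\#kG$ has finitely generated cohomology for every finite
group $G$ of Hopf automorphisms of $H$. The order of $G$ may be divisible by
$p$. We do not settle the conjecture for all connected Hopf algebras. For
instance, generators of degree $\ge p$, which occur for Frobenius kernels of
height $\ge2$, are not allowed.

Section 2 contains some general results on Noetherian Ext modules over dg
algebras. The main one says that the Noetherian property passes from a dg algebra
to its central thickenings by an exterior generator. Its proof is a version of
the ascending chain argument of Golod \cite{go} and Wilkerson \cite{wi}.

In Section 3 we prove the main theorem. We pass from $H$ to a larger Hopf algebra
$U$ of finite global dimension by dropping the relations on $p$-th powers. The
algebra $Z$ of coinvariants of $U\to H$ need not be central, but $U$ acts on it
through a finite dimensional local Hopf algebra $\bar U$. We then compare
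$H=k\ot_ZU$ with the derived tensor product $k\ot^L_Z\bar U$, which turns out to
be built from $k$ by central thickenings. This is an analogue of the classical
description of group extensions with nonabelian kernel by crossed modules.

In Section 4 we construct an example of dimension $p^4$ in which $Z$ is not
central.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. We
write $A^+$ for the augmentation ideal of an augmented algebra $A$. Our
reference for Hopf algebras is \cite{mo}.

\subsection{}\label{dg}
All dg algebras are augmented and concentrated in homological degrees $\ge0$.
The word \emph{central} is understood in the graded sense. A right dg module is
\emph{finite} if its total homology is finite dimensional. Put
$E(B):=\Ext^*_B(k,k)$. Consider the following condition on a dg algebra $B$.

\medskip
\noindent (N) \emph{For every finite right dg module $M$, the graded left
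$E(B)$-module $\Ext^*_B(M,k)$ is Noetherian.}
\medskip

This condition is invariant under quasi-isomorphisms. By truncation and long
exact sequences, it suffices to check it for finite dimensional
$H_0(B)$-modules. If $A$ is a finite dimensional Hopf algebra, then $E(A)$ is
graded commutative and $\Ext^*_A(M,k)=H^*(A,M^*)$. So $A$ satisfies (N) if and
only if it has finitely generated cohomology.

\begin{lemma}\label{descent}
Let $B\to B'$ be a morphism of dg algebras such that $M\ot^L_BB'$ is finite for
every finite dimensional $H_0(B)$-module $M$. If $B'$ satisfies {\rm (N)}, then
so does $B$.
\end{lemma}

\begin{proof}
The module $\Ext^*_B(M,k)=\Ext^*_{B'}(M\ot^L_BB',k)$ is Noetherian over $E(B')$,
which acts on it through the restriction map $E(B')\to E(B)$.
\end{proof}

Let $\xi\in B$ be a central cycle of degree $1$ with $\xi^2=0$, and let
$\Lambda:=k[\xi]/(\xi^2)$. Let $\Gamma$ be the divided power algebra on a
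generator $t$ of degree $2$, with basis $t^{(i)}$. Following Tate \cite{ta}, we
put $B\la t\ra:=B\ot\Gamma$, with $dt^{(i)}=\xi t^{(i-1)}$. Since
$\Lambda\la t\ra$ is a resolution of $k$, the dg algebra $B\la t\ra$ represents
$B\ot^L_\Lambda k$. We have $E(\Lambda)=k[x]$, where $x^i$ has degree $2i$ and
is dual to $t^{(i)}$.

\begin{proposition}\label{golod}
If $B\la t\ra$ satisfies {\rm (N)}, then so does $B$.
\end{proposition}

\begin{proof}
Adjoin to $B$ a central exterior variable $\xi'$ of degree $1$, and a divided
power variable with differential $\xi-\xi'$. The result is quasi-isomorphic to
$B$. It is free as a graded module over $k[\xi']/(\xi'^2)$, and its quotient by
$\xi'$ is $B\la t\ra$. So we may assume that $B$ is free as a graded
$\Lambda$-module. Then $B':=B\la t\ra$ is quasi-isomorphic to $\bar B:=B/\xi B$.

First we show that some $f\in E(B)$ restricts to $x^N\in E(\Lambda)$, with
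$N>0$. The augmentation of $B$ gives a morphism of dg algebras $B'\to\Gamma$,
where $\Gamma$ has zero differential, and $k\ot^L_BB'=\Gamma$. Thus
$E(B)=\Ext^*_{B'}(\Gamma,k)$. Under this identification, restriction to
$\Lambda$ sends a morphism $\Gamma\to k[2N]$ to the induced map on homology.

The space $\Gamma^+/(\Gamma^+)^2$ has basis $t^{(p^s)}$, $s\ge0$. Hence $\Gamma$
has quotient modules $\Gamma_r$ with basis
$1,t^{(1)},t^{(p)},\dots,t^{(p^r)}$, and there are exact sequences of
$B'$-modules
$$0\to\bigoplus_{s=0}^rk[2p^s]\to\Gamma_r\to k\to0.$$
The components $\kappa_s\in E^{2p^s+1}(B')$ of the connecting morphism do not
depend on $r$. Since $E(B')$ is left Noetherian, for some $r$ we have
$\kappa_r=\sum_{s<r}a_s\kappa_s$ with homogeneous $a_s\in E(B')$. Therefore the
morphism
$$(-a_0,\dots,-a_{r-1},1):\bigoplus_{s=0}^rk[2p^s]\to k[2p^r]$$
of the derived category extends to $\Gamma_r$. Composing with
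$\Gamma\to\Gamma_r$, we obtain the required $f$, with $N=p^r$.

Now let $M$ be a finite dimensional $H_0(B)$-module. Filter $B$ by the ideal
$\xi B$. The associated graded dg algebra is $\bar B\ot\Lambda$. The dual bar
complexes computing $E(B)$ and $\Ext^*_B(M,k)$ acquire multiplicative increasing
filtrations, by the number of tensor factors from $\xi B$. Each such factor
contributes at least $2$ to the degree, so the filtrations are finite in every
degree. We get a spectral sequence of algebras and one of modules over it:
$$E(\bar B)\ot k[x]\Rightarrow E(B),\qquad
\Ext^*_{\bar B}(M,k)\ot k[x]\Rightarrow\Ext^*_B(M,k).$$
The elements of $E(\bar B)$ are permanent cycles. So is $x^N$, since it is the
symbol of $f$. By the Hilbert basis theorem, the first page of the second
spectral sequence is a Noetherian module over $E(\bar B)\ot k[x^N]$. Hence so is
its subquotient $E_\infty$, and $\Ext^*_B(M,k)$ is Noetherian over $E(B)$.
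\end{proof}

\begin{corollary}\label{trunc}
Let $B$ be an ordinary augmented algebra, free over a central subalgebra
$k[c]/(c^p)$. If $B/cB$ satisfies {\rm (N)}, then so does $B$.
\end{corollary}

\begin{proof}
Let $B\la e\ra$ be the Koszul complex on $c$, with $de=c$, and let
$\xi:=c^{p-1}e$. Adjoining $e$ and $t$ to $k[c]/(c^p)$ gives the standard
resolution of $k$. So $B\la e\ra\la t\ra$ is quasi-isomorphic to $B/cB$, and
$B\la e\ra$ satisfies (N) by Proposition \ref{golod}. Now apply Lemma
\ref{descent} to $B\to B\la e\ra$.
\end{proof}

\subsection{}\label{conn}
Let $H$ be a finite dimensional connected Hopf algebra, with coradical
filtration $k=H_0\subset H_1\subset\cdots$. It is well known that $\gr(H)$ is
commutative (\cite{sw}, Section 11.2), i.e., $[H_a,H_b]\subseteq H_{a+b-1}$.

\begin{lemma}\label{power}
If $w\ge1$ and $y\in H_w\cap H^+$, then $y^p\in H_{p(w-1)+1}$.
\end{lemma}

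\begin{proof}
We use induction on $w$. Put $D:=p(w-1)+1$, and write
$$\Delta(y)=y\ot1+1\ot y+\sum_ia_i\ot b_i,$$
where $a_i\in H_{d_i}\cap H^+$, $b_i\in H_{w-d_i}\cap H^+$ and $0<d_i<w$. By
Jacobson's formula, $\Delta(y)^p$ is the sum of the $p$-th powers of these
summands and of Lie monomials of length $p$ in them. The Lie monomials have
filtration degree at most $pw-(p-1)=D$. By the induction assumption,
$a_i^p\ot b_i^p$ has degree at most $p(w-2)+2\le D$. So
$\Delta(y^p)-y^p\ot1-1\ot y^p$ is an element of $H^+\ot H^+$ of degree at most
$D$, which implies that $y^p\in H_D$.
\end{proof}

In particular, $p$-th powers vanish in $\gr(H)^+$. By Borel's structure theorem
(\cite{mm}, Theorem 7.11), any homogeneous lifts $\bar y_i$ of a basis of
$\gr(H)^+/(\gr(H)^+)^2$ give
\begin{equation}\label{borel}
\gr(H)=k[\bar y_1,\dots,\bar y_n]/(\bar y_1^p,\dots,\bar y_n^p).
\end{equation}
We order the degrees $w_i$ of $\bar y_i$ so that $w_1\le\dots\le w_n$. Then
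$\dim(H)=p^n$ and $m(H)=w_n$. The $w_i$ are determined by the Hilbert series
$\prod_i(1-\tau^{pw_i})/(1-\tau^{w_i})$ of $\gr(H)$. Thus $m(H)$ depends only on
the coalgebra $H$.

\begin{lemma}\label{local}
Let $Q$ be a finite dimensional Hopf algebra which is connected and local, and
let $G$ be a finite $p$-group acting on $Q$ by Hopf automorphisms. Then $Q\#kG$
satisfies {\rm (N)}.
\end{lemma}

\begin{proof}
Suppose that $Q\ne k$. We claim that $Q$ has a nonzero central primitive
element. The adjoint action and the coproduct make $Q$ a Yetter-Drinfeld module,
i.e., a module over the Drinfeld double $D$. We have $D=LQ$, where the
subalgebra $L$ is $Q^*$ or its opposite, and both $L$ and $Q$ are local. Let $V$
be a simple submodule of $Q/k1$, and choose $0\ne v\in V$ with $Q^+v=0$. Then
$V=Lv$, so $v\notin L^+V$. Choose $\varphi\in V^*$ with $\varphi(L^+V)=0$ and
$\varphi(v)=1$. Then $\varphi(xv)=\eps(x)$ for all $x\in D$. So $\varphi$ is
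$D$-linear, and $V$ is trivial. The lift of $v$ to $Q^+$ is then primitive and
invariant under the adjoint action, which proves the claim.

Since $Q^+$ is nilpotent, the space of central primitive elements $c$ with
$c^p=0$ is nonzero. It contains a nonzero $G$-invariant element $c$. This
element is central in $Q\#kG$, and $Q\#kG$ is free over $k[c]/(c^p)$ by the
Nichols-Zoeller theorem. The quotient is $(Q/cQ)\#kG$. If $Q=k$ and $G\ne1$, we
take instead $c:=g-1$, where $g$ is a central element of $G$ of order $p$. In
both cases the result follows from Corollary \ref{trunc}, by induction on the
dimension.
\end{proof}

\section{Connected Hopf algebras generated in small degree}

\subsection{The main result}

\begin{theorem}\label{main}
Let $H$ be a finite dimensional connected Hopf algebra over $k$ with
$3m(H)\le p$, and let $G$ be a finite group acting on $H$ by Hopf automorphisms.
Then $H\#kG$ has finitely generated cohomology. In particular, so does $H$.
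\end{theorem}

The proof occupies the rest of this section. We first give two consequences.

\begin{corollary}
Let $H$ be a connected Hopf algebra of dimension $p^n$, where $p\ge3n$. If
$\gr(H)$ is generated in degrees $<p$, then $H$ has finitely generated
cohomology.
\end{corollary}

\begin{proof}
The dual of $\gr(H)$ is cocommutative and generated in degree $1$. So it is the
restricted enveloping algebra of a graded restricted Lie algebra $\fu$ generated
by $\fu_1$, and $\dim(\fu_d)$ is the number of $i$ with $w_i=d$. For $1<d<p$ we
have $\fu_d=[\fu_1,\fu_{d-1}]$. Hence $\fu_d\ne0$ for all $1\le d\le m(H)$, so
$m(H)\le n$.
\end{proof}

\begin{corollary}
Let $H$ be a finite dimensional connected Hopf algebra with $3m(H)\le p$. Then
every Hopf algebra which is isomorphic to $H$ as a coalgebra has finitely
generated cohomology. In particular, this holds for all cocycle deformations of
$H$.
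\end{corollary}

\begin{proof}
Connectedness and the number $m(H)$ depend only on the coalgebra.
\end{proof}

\subsection{A cover of $H$}\label{cover}
In this subsection and the next one, $H$ and $G$ are as in Theorem \ref{main},
$m:=m(H)$, and \emph{$G$ is a $p$-group}. We may then choose the generators in
(\ref{borel}) so that
\begin{equation}\label{flag}
g(\bar y_i)-\bar y_i\in(\bar y_1,\dots,\bar y_{i-1}),\qquad g\in G.
\end{equation}
Let $y_i\in H_{w_i}\cap H^+$ be a lift of $\bar y_i$, and give it degree $w_i$.
The ordered monomials in the $y_i$ of degree $\le d$, with all exponents $<p$,
form a basis of $H_d$. For $i<j$ we can therefore write
\begin{equation}\label{rel}
y_jy_i-y_iy_j=f_{ji},
\end{equation}
where $f_{ji}$ is a linear combination of ordered monomials of degree
$<w_i+w_j$. Let $U$ be the algebra with generators $y_1,\dots,y_n$ and relations
(\ref{rel}) only. Let $F_dU$ be its filtration by degree, and let $\pi:U\to H$
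be the projection.

\begin{lemma}\label{U}
We have $\gr(U)=k[\bar y_1,\dots,\bar y_n]$. The algebra $U$ is a filtered
connected Hopf algebra on which $G$ acts, and $\pi$ is a $G$-equivariant Hopf
algebra map. Moreover, $U$ is Noetherian of finite global dimension.
\end{lemma}

\begin{proof}
Order words by degree and then lexicographically, and apply the diamond lemma
\cite{be}. The ambiguities are the words $y_ly_jy_i$ with $l>j>i$. The
difference of two complete reductions of such a word is a combination of ordered
monomials of degree at most $3m-1<p$, and it vanishes in $H$. Ordered monomials
of degree $<p$ are linearly independent in $H$, so the difference is zero. This
gives the first statement.

It follows that $\pi$ and $\pi\ot\pi$ are bijective in filtration degrees $<p$.
We define $\Delta(y_i)$ and $g(y_i)$ as the unique lifts of degree $\le w_i$ of
the corresponding elements for $H$. The identities to be checked have degree at
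most $2m<p$ and hold for $H$, so they hold for $U$. Thus $U$ is a filtered
bialgebra with $F_0U=k$. Hence it is a connected Hopf algebra, with filtered
antipode. The last statement follows from the first by \cite{mr}, 1.6.9 and
7.6.18.
\end{proof}

Let
$$Z:=\{z\in U\mid(\id\ot\pi)\Delta(z)=z\ot1\}.$$
This is a $G$-stable subalgebra of $U$ with $\Delta(Z)\subseteq U\ot Z$, and
$\pi(z)=\eps(z)$ for $z\in Z$. It is a $U$-module algebra under the adjoint
action $a\cdot z:=a_{(1)}zS(a_{(2)})$.

\begin{lemma}\label{Z}
We have $\gr(Z)=k[\bar y_1^p,\dots,\bar y_n^p]$.
\end{lemma}

\begin{proof}
The Hopf algebra $\gr(U)$ is the function algebra of a smooth algebraic group,
and $\gr(H)$ is the function algebra of its first Frobenius kernel. Hence
$\gr(U)$ is an injective $\gr(H)$-comodule, whose coinvariants are the $p$-th
powers (\cite{ja}, Chapters I.4, I.5 and I.9). The cobar complex
$U\ot H^{\ot\bullet}$ has $H^0=Z$. Its filtration is exhaustive and bounded
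below, and its associated graded complex has no higher cohomology. So every
homogeneous coinvariant of $\gr(U)$ lifts to $Z$.
\end{proof}

Choose $z_i\in Z^+$ with symbol $\bar y_i^p$. By Lemma \ref{Z}, the ordered
monomials in the $z_i$ form a basis of $Z$, the algebra $U$ is a free left
$Z$-module of rank $p^n$, and $U/Z^+U=H$. For $0\le j\le n$, let $U_j$ be the
quotient of $U$ by the ideal generated by $z_1,\dots,z_j$, with the quotient
filtration. Thus $U_0=U$ and $U_n=H$.

\begin{lemma}\label{tower}
The algebra $U_j$ is a quotient Hopf algebra of $U$ on which $G$ acts, and
$\gr(U_j)=\gr(U)/(\bar y_1^p,\dots,\bar y_j^p)$. For $j<n$, the image of
$z_{j+1}$ in $U_j$ is central, primitive and $G$-invariant.
\end{lemma}

\begin{proof}
Assume that the first sentence holds for some $j<n$. Put $y:=y_{j+1}$,
$z:=z_{j+1}$ and $w:=w_{j+1}$, and work in $U_j$. Comparing the associated
graded algebras, we see that
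\begin{equation}\label{inj}
U_j\to H\quad\text{is injective on}\quad F_{pw-1}U_j.
\end{equation}
By Lemma \ref{power}, there is $r\in F_{p(w-1)+1}U_j$ with the same image in $H$
as $y^p$. Then $z-(y^p-r)$ has degree $<pw$ and maps to zero in $H$. So
$z=y^p-r$ by (\ref{inj}).

Since $\gr(U_j)$ is commutative, the element
$$[z,y_l]=\ad(y)^p(y_l)-[r,y_l]$$
has degree at most $p(w-1)+w_l<pw$. It maps to zero in $H$, hence vanishes. Thus
$z$ is central. Next, $\Delta(z)-z\ot1-1\ot z$ lies in
$F_{pw-1}U_j\ot F_{pw-1}U_j$ and maps to zero in $H\ot H$, so $z$ is primitive.
By (\ref{flag}), $g(z)-z$ has degree $<pw$ for $g\in G$, so it vanishes as well.

Finally, the symbol of $z$ is not a zero divisor in $\gr(U_j)$. So the first
sentence holds for $j+1$, and we are done by induction.
\end{proof}

Let $Z_j$ be the image of $Z$ in $U_j$. It is a subalgebra, stable under $G$ and
under the adjoint action, and $\Delta(Z_j)\subseteq U_j\ot Z_j$. By Lemma
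\ref{tower}, the ordered monomials in $z_{j+1},\dots,z_n$ form a basis of $Z_j$.
In particular,
\begin{equation}\label{free}
Z_j\ \text{is free over}\ k[z_{j+1}],\qquad Z_j/z_{j+1}Z_j=Z_{j+1},\qquad Z_n=k.
\end{equation}

\subsection{The adjoint action on $Z$}
For a finitely generated Hopf algebra $Q$, let $Q^u\subseteq Q^*$ be the space
of functionals which vanish on some power of $Q^+$. It is a subbialgebra of the
finite dual of $Q$. The next lemma is proved by an analogue of Schreier's
argument for subgroups of finite index.

\begin{lemma}\label{schreier}
Every finitely generated subalgebra of $U^u$ is finite dimensional.
\end{lemma}

\begin{proof}
Call $Q$ \emph{good} if every finitely generated subalgebra of $Q^u$ is finite
dimensional. We first show that if $c\in Q$ is central and primitive, $c^p=0$,
and $Q/cQ$ is good, then $Q$ is good.

The formula $(\partial f)(a):=f(ac)$ defines a derivation of $Q^u$ with
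$\partial^p=0$ and kernel $(Q/cQ)^u$. It suffices to consider the subalgebra
$\OO$ generated by a finite dimensional subcoalgebra $C\subseteq Q^u$. If
$\partial\OO=0$, there is nothing to prove. Otherwise $\partial\OO$ is a nonzero
submodule of $\OO$ for the action of $Q$ by translations. Since $Q^+$ acts
locally nilpotently, $\partial\OO$ contains $1$. Choose $t\in\OO$ with
$\partial t=1$. Then every element of $\OO$ can be written as
$\sum_{i<p}a_it^i$ with $a_i\in\ker\partial$. Moreover, $t^p\in\ker\partial$,
and $\ad(t)$ preserves $\ker\partial$.

Let $B\subseteq\ker\partial$ be the subalgebra generated by $t^p$ and the
elements $\ad(t)^s(a)$, where $0\le s<p$ and $a$ runs over the coefficients
$a_i$ of a basis of $C$. It is finite dimensional by assumption. It is stable
under $\ad(t)$, because $\ad(t)^p=\ad(t^p)$. So $\sum_{i<p}Bt^i$ is a finite
dimensional algebra containing $C$, and $Q$ is good.

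Now $U_n=H$ is good. Suppose that $U_{j+1}$ is good. By the above, applied
repeatedly, $U_j/(z_{j+1}^q)$ is good for every power $q$ of $p$. Any finite
subset of $U_j^u$ lies in $(U_j/(z_{j+1}^q))^u$ for large $q$. So $U_j$ is good,
and the lemma follows by descending induction.
\end{proof}

\begin{proposition}\label{ubar}
There is a $G$-stable Hopf ideal $\fa\subset U$ which annihilates the $U$-module
$Z$, such that $\bar U:=U/\fa$ is finite dimensional, local and connected.
\end{proposition}

\begin{proof}
The adjoint action of $y_l$ raises the degree by at most $w_l<p$, while $\gr(Z)$
lives in degrees divisible by $p$. So $F_dZ$ is a $U$-submodule of $Z$ for every
$d$. Let $F_dZ_j$ be its image in $U_j$. Multiplication by the central element
$z_{j+1}$ gives exact sequences of $U$-modules
$$0\to F_{d-pw_{j+1}}Z_j\to F_dZ_j\to F_dZ_{j+1}\to0.$$
Since $Z_n=k$, all composition factors of $F_dZ$ are trivial.

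Thus the matrix coefficients of $W:=F_{pm}Z$ lie in $U^u$. By Lemma
\ref{schreier}, they generate a finite dimensional subbialgebra $\OO$, which is
automatically a Hopf subalgebra of the finite dual. Put $\fa:=\OO^\perp$, so that
$\bar U=\OO^*$. The ideal $\fa$ is $G$-stable because $W$ is. The Hopf algebra
$\bar U$ is local because $\OO\subseteq U^u$, and connected because it is a
quotient of $U$. Finally, $\fa$ annihilates all tensor powers of $W$, and $W$
generates the module algebra $Z$. So $\fa$ annihilates $Z$.
\end{proof}

Let $\fa_j$ be the image of $\fa$ in $U_j$, and put $\bar U_j:=U_j/\fa_j$. Then
$\fa_j$ is a Hopf ideal annihilating $Z_j$, and
$\bar U_{j+1}=\bar U_j/z_{j+1}\bar U_j$.

\subsection{Proof of Theorem \ref{main}}
{\bf Step 1.} We reduce to the case of a $p$-group. Let $P$ be a Sylow
$p$-subgroup of $G$, and put $A:=H\#kG$ and $A':=H\#kP$. For an $A$-module $M$
we have $\Ext^*_{A'}(M,k)=\Ext^*_A(M,k^{G/P})$. The summation map $k^{G/P}\to k$
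therefore gives a transfer map ${\rm tr}$. It satisfies
$${\rm tr}(b\cdot{\rm res}(v))={\rm tr}(b)\cdot v,\qquad
b\in E(A'),\ v\in\Ext^*_A(M,k),$$
and ${\rm tr}(1)=[G:P]\ne0$. Hence every graded submodule $V$ of $\Ext^*_A(M,k)$
is equal to ${\rm tr}(E(A')\cdot{\rm res}(V))$. So (N) for $A'$ implies (N) for
$A$. From now on $G$ is a $p$-group, and we use the notation of the previous two
subsections.

\medskip
{\bf Step 2.} We construct algebra structures on the bar constructions
$B_\bullet(k,Z_j,U_j)$ and $B_\bullet(k,Z_j,\bar U_j)$.

The algebras $U_j^{\ot(s+1)}$, $s\ge0$, form a simplicial algebra. Its $i$-th
face and degeneracy maps apply $\eps$ and $\Delta$ to the $i$-th tensor factor,
$0\le i\le s$. Let $\iota_l:U_j\to U_j^{\ot(s+1)}$ be the iterated coproduct
placed in the factors $0,\dots,l$. Define
$$\Phi(a_0\ot\cdots\ot a_s):=\iota_0(a_0)\iota_1(a_1)\cdots\iota_s(a_s).$$
The map $\Phi$ is a linear automorphism of $U_j^{\ot(s+1)}$; its inverse is
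constructed inductively using the antipode. In the coordinates given by $\Phi$,
the $0$-th face applies $\eps$ to $a_0$, the $i$-th face multiplies $a_{i-1}$
and $a_i$, and the degeneracies insert $1$. Hence the spaces
$$X_{j,s}:=\Phi(Z_j^{\ot s}\ot U_j)$$
form a simplicial vector space $X_j$, isomorphic to $B_\bullet(k,Z_j,U_j)$.

For $a\in U_j$ and $x\in Z_j^{\ot l}$ with $l\le s$, we have
\begin{equation}\label{smash}
\iota_l(a)\,\Phi(x)=\Phi(a_{(1)}\cdot x)\,\iota_l(a_{(2)}).
\end{equation}
Here $x$ is padded with $1$'s on the right, and $U_j$ acts on $Z_j^{\ot l}$ by
the diagonal adjoint action. Indeed, (\ref{smash}) follows by iterating the
identity $\iota_l(a)\iota_i(z)=\iota_i(a_{(1)}\cdot z)\iota_l(a_{(2)})$, which
holds for $i\le l$. Since $\Delta(Z_j)\subseteq U_j\ot Z_j$, formula
(\ref{smash}) shows by induction that $\Phi(Z_j^{\ot s}\ot1)$ is a subalgebra,
and that $X_{j,s}$ is its smash product with $U_j$. So $X_j$ is a simplicial
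algebra.

The Hopf ideal $\fa_j$ annihilates every tensor power of $Z_j$. By
(\ref{smash}), the spaces $\Phi(Z_j^{\ot s}\ot\fa_j)$ therefore form a
simplicial two-sided ideal of $X_j$. The quotient is an augmented simplicial
algebra $Y_j$, with
$$Y_{j,s}\cong Z_j^{\ot s}\ot\bar U_j.$$
The group $G$ acts on $X_j$ and $Y_j$, and $U_j\to U_{j+1}$ induces an
equivariant morphism $Y_j\to Y_{j+1}$. We write $N$ for normalized chains with
the shuffle product, and define dg algebras
$$B_j:=N(Y_j)\#kG.$$

\medskip
{\bf Step 3.} We show by descending induction that every $B_j$ satisfies (N).
Since $Z_n=k$, we have $B_n=\bar U_n\#kG$. This satisfies (N) by Lemma
\ref{local}.

Let $j<n$ and $z:=z_{j+1}$. The image of $z$ in $\bar U_j$ is primitive and
nilpotent. So it generates a Hopf subalgebra $k[z]/(z^q)$ for some $q\ge1$, and
$\bar U_j$ is free over this subalgebra. By Lemma \ref{tower}, the elements
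$\iota_i(z)$ are central and $G$-invariant. In the coordinates given by $\Phi$,
the element $\iota_i(z)$ acts by multiplying the $i$-th factor by $z$. These
elements thus generate a central simplicial subalgebra
$$K:=B_\bullet\bigl(k,k[z],k[z]/(z^q)\bigr)\subseteq Y_j,$$
on which $G$ acts trivially. By (\ref{free}), $Y_{j,s}$ is free over $K_s$ for
every $s$, and $Y_j\ot_Kk=Y_{j+1}$. The Eilenberg-Zilber theorem, applied to the
bar construction over $K$, now gives
\begin{equation}\label{ez}
N(Y_j)\ot^L_{N(K)}k\simeq N(Y_{j+1}).
\end{equation}

The homology of $N(K)$ is $\Tor^{k[z]}_*(k,k[z]/(z^q))$. It is one dimensional
in degrees $0$ and $1$, and zero otherwise. Let $\xi\in N_1(K)$ be a cycle which
is not a boundary. Since $K$ is commutative, $\xi^2=0$, and
$\Lambda=k[\xi]/(\xi^2)\to N(K)$ is a quasi-isomorphism. The element $\xi$ is
central in $B_j$ and maps to zero in $B_{j+1}$. By (\ref{ez}), the morphism of
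dg algebras
$$B_j\la t\ra\to B_{j+1},\qquad t^{(i)}\mapsto0\quad(i>0),$$
is a quasi-isomorphism. So if $B_{j+1}$ satisfies (N), then $B_j$ does too, by
Proposition \ref{golod}.

\medskip
{\bf Step 4.} Put $B:=N(X_0)\#kG$. Since $U$ is free over $Z$, the homology of
$N(X_0)$ is $\Tor^Z_*(k,U)=H$, concentrated in degree zero. So $B$ is
quasi-isomorphic to $H\#kG$.

The complex $N(X_0)$ consists of free right $U$-modules, and
$N(Y_0)=N(X_0)\ot_U\bar U$. Hence for every finite dimensional right
$H\#kG$-module $M$ we have quasi-isomorphisms of complexes
$$M\ot^L_BB_0\simeq M\ot^L_{N(X_0)}N(Y_0)\simeq M\ot^L_U\bar U.$$
By Lemma \ref{U}, the $U$-module $\bar U$ has a finite resolution by finitely
generated projective modules. So $M\ot^L_BB_0$ is finite. By Step 3 and Lemma
\ref{descent}, $B$ satisfies (N). Thus $H\#kG$ has finitely generated
cohomology, and Theorem \ref{main} is proved. \qed

\section{Construction of an example with non-central coinvariants}

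When $m(H)=1$, the algebra $Z$ is the $p$-center of an enveloping algebra. In
this section we show that $Z$ can fail to be central already when $m(H)=2$. The
method of \cite{ne,np} does not apply to such a cover $U\to H$.

Let $p\ge7$. Let $U$ be the algebra generated by $a,b,c,y$ with relations
$$[a,b]=b,\quad[a,y]=y,\quad[y,b]=\tfrac12b^2,\quad[y,c]=b,\quad[a,c]=[b,c]=0.$$
It is an iterated Ore extension of $k[b,c]$. A direct check shows that it is a
Hopf algebra in which $a,b,c$ are primitive and
$$\Delta(y)=y\ot1+1\ot y+a\ot b.$$
The elements $a^p-a$, $b^p$ and $c^p$ are central and primitive.

\begin{lemma}\label{ex}
The element $y^p$ commutes with $a$ and $b$. Moreover,
$$[y^p,c]=-b^p,\qquad\Delta(y^p)=y^p\ot1+1\ot y^p+(a^p-a)\ot b^p.$$
\end{lemma}

\begin{proof}
We have $[a,y^p]=py^p=0$ and $\ad(y)^i(b)=2^{-i}i!\,b^{i+1}$. So
$\ad(y)^{p-1}(b)=-b^p$ and $\ad(y)^p(b)=0$, which gives the commutators.

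Put $\alpha:=y\ot1$ and $\beta:=1\ot y+a\ot b$. Then
$[\beta,y\ot b^i]=(1+i/2)\,y\ot b^{i+1}$. The elements $y\ot b^i$ commute with
each other, and $\ad(\beta)^{p-1}(\alpha)=0$. So
$(\alpha+\beta)^p=\alpha^p+\beta^p$ by Jacobson's formula. In the same way,
$$\beta^p=1\ot y^p+a^p\ot b^p+a\ot\ad(y)^{p-1}(b)=1\ot y^p+(a^p-a)\ot b^p.
\qedhere$$
\end{proof}

\begin{proposition}
The quotient $H:=U/(a^p-a,\,b^p,\,c^p,\,y^p)$ is a connected Hopf algebra of
dimension $p^4$ with $m(H)=2$. It is not commutative, cocommutative or local.
The algebra $Z$ of coinvariants of $U\to H$ is not central in $U$.
\end{proposition}

\begin{proof}
By Lemma \ref{ex}, $y^p$ is central and primitive modulo $a^p-a$, $b^p$ and
$c^p$. So $H$ is a Hopf algebra. Filter it by giving $a,b,c$ degree $1$ and $y$
degree $2$. The associated graded Hopf algebra is
$k[a,b,c,y]/(a^p,b^p,c^p,y^p)$. Its dual is the restricted enveloping algebra of
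the direct sum of a Heisenberg Lie algebra and a line, which is generated in
degree $1$. Hence our filtration is the coradical filtration, $m(H)=2$, and $U$
is the cover of Subsection \ref{cover}. The relations and the formula for
$\Delta(y)$ show that $H$ is neither commutative nor cocommutative. It is not
local because $a\ne0$ and $a^p=a$. Finally, Lemma \ref{ex} shows that $y^p$ lies
in $Z$ and does not commute with $c$.
\end{proof}

\begin{remark}
The Hopf subalgebra of $H$ generated by $a,b,y$ has dimension $p^3$; for the
classification in this dimension see \cite{nwa}. The map $y\mapsto y+b$, fixing
$a,b,c$, defines an action of $G={\mathbb Z}/p$ on $H$. By Theorem \ref{main},
both $H$ and $H\#kG$ have finitely generated cohomology.
\end{remark}

\end{document}
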